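\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\hR}{\mathfrak{h}^{\ast}_{\mathbb{R}}}
\newcommand{\vpi}{\varpi}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\QBG}{\mathrm{QBG}}
\newcommand{\DQW}{\widetilde{\mathbf{QW}}}
\newcommand{\lng}{w_{\circ}}
\newcommand{\sell}{\ell^{\frac{\infty}{2}}}
\newcommand{\ti}[1]{\widetilde{#1}}
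\newcommand{\ha}[1]{\widehat{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\QG}{\mathbf{Q}_{G}}
\newcommand{\QGr}{\mathbf{Q}_{G}^{\mathrm{rat}}}
\newcommand{\KQGr}{K_{H \times \BC^{\ast}}(\QGr)}
\newcommand{\OQG}[1]{[\mathcal{O}_{\QG(#1)}]}
\newcommand{\OQGL}[2]{[\mathcal{O}_{\QG(#1)}(#2)]}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ed}{end}
\DeclareMathOperator{\qwt}{qwt}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\begin{document}

\begin{abstract}
We give a short proof of the inverse Chevalley formula of Lenart, Naito, Orr, and Sagaki
in the equivariant $K$-group of a semi-infinite flag manifold.
The formula is written as a product of wall-crossing operators, and
Demazure operators reduce it to the equation of a Schubert divisor.
Minuscule weights play no role, so the proof includes type $E_{8}$,
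where the formula had been conjectured.
\end{abstract}

\title[A short proof of the inverse $K$-Chevalley formula]
{Inverse $K$-Chevalley formulas for semi-infinite flag \\
manifolds: a short proof in all ADE types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction.}
\label{sec:intro}

Let $G$ be a complex simple algebraic group, simply-connected and simply-laced,
with maximal torus $H$, Weyl group $W$, and weight lattice $P$.
We identify its root lattice $Q$ with its coroot lattice.
The semi-infinite flag manifold $\QGr$ has a Schubert variety $\QG(x)$
for each $x$ in the affine Weyl group $W_{\af}=W \ltimes Q$,
and a line bundle $\mathcal{O}(\mu)$ for each $\mu \in P$.
These give classes $\OQGL{x}{\mu}$ in the $K$-group $\KQGr$ of \cite{KNS,KNOS},
which is a module over the character ring $\BZ[q^{\pm 1}][P]$ of $H \times \BC^{\ast}$.
An inverse Chevalley formula rewrites $\be^{\lambda} \cdot \OQG{w}$
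in terms of these classes, with coefficients that involve $q$ only.

Lenart, Naito, Orr, and Sagaki \cite{LNOS} found such a formula for every $\lambda \in P$.
It depends on an alcove path $\Gamma$, and its terms are indexed by
a finite set $\DQW_{\lambda,w}(\Gamma)$ of decorated walks $(\bw,\bb)$
in the quantum Bruhat graph; the definitions are recalled in \S\ref{subsec:main}.

\begin{thm}[{= Theorem~\ref{thm:main}}] \label{ithm:main}
Let $G$ be of any simply-laced type, and let $\lng$ be the longest element of $W$.
For all $\lambda \in P$, all $w \in W$, and all alcove paths $\Gamma$
from the fundamental alcove $A_{\circ}$ to $A_{\circ}+\lambda$,
\begin{equation*}
\begin{split}
& \be^{\lambda} \cdot \OQG{w} = \\
& \quad \sum_{(\bw,\bb) \in \DQW_{\lambda,w}(\Gamma)} (-1)^{(\bw,\bb)} q^{\deg(\bw,\bb)}
\OQGL{\ed(\bw) t_{\qwt(\bw,\bb)}}{-\lng \wt(\bw)-\lng \qwt(\bw,\bb)}.
\end{split}
\end{equation*}
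\end{thm}

Outside type $E_{8}$, this is the main theorem of \cite{LNOS}.
In type $E_{8}$ it is conjectured there, and we know of no earlier proof.
Related identities in type $C$ appear in \cite{KNO}.

The proof in \cite{LNOS} is the last of three stages.
Orr \cite{Orr} used the nonsymmetric $q$-Whittaker function to identify
multiplication by $\be^{\lambda}$ with a limit of operators
from the double affine Hecke algebra.
Kouno, Naito, Orr, and Sagaki \cite{KNOS} evaluated this limit for minuscule $\lambda$.
Finally, \cite{LNOS} writes $\lambda$ as a sum of minuscule weights, which excludes $E_{8}$,
and passes between alcove paths by bijections of signed sets;
the bijection for a Yang-Baxter move has thirty cases.

Our proof uses none of these three stages.
To a wall crossed in the direction of a root $\gamma$ we attach an operator
$(1-\sB_{\gamma})(1+\sB_{-\gamma})$, where $\sB_{\pm\gamma}$ follow
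covering relations of the semi-infinite Bruhat order and have square zero.
The sum in Theorem~\ref{ithm:main} is the expansion of
the product of these operators along $\Gamma$.
One commutation relation (Lemma~\ref{lem:comm}) then serves two purposes.
It reduces the independence of $\Gamma$ to a computation at the identity element $e \in W$,
in which no quantum edges or decorations occur.
It also shows that the product obeys the same Leibniz rule as $\be^{\lambda}$
with respect to the affine Demazure operators.
After this, a uniqueness argument leaves only the case $w=e$, $\lambda=\vpi_{j}$,
which is the equation of a Schubert divisor.
All that we need to know about $\KQGr$ is listed in \S\ref{subsec:Kgrp}.

Two ideas are taken from earlier work.
Products of Bruhat operators along an alcove path, and their commutation with
Demazure operators by reflecting a tail of the path, come from
Lenart and Postnikov's treatment of $G/B$ \cite[\S\S9--13]{LP}.
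Quantum Bruhat operators go back to \cite{BFP}, and are applied in \cite{LNS}
to the ordinary Chevalley formula for $\QGr$.
The use of $\OQG{e}$ as a cyclic vector, in order to recognize
a line bundle twist from a single value, is due to Kato \cite{Kat}.
What we add is the factorized operator above, its commutation relation,
the derivation of path independence from that relation,
and the way these are combined with cyclicity in Section~\ref{sec:unique}.

Appendix~\ref{sec:example} illustrates the operators in type $A_{1}$.

\section{Basic notation.}
\label{sec:pre}

\subsection{Root systems.}
\label{subsec:rs}

Let $\Delta=\Delta^{+} \sqcup \Delta^{-} \subset \hR$ be the root system of $G$,
with the invariant form normalized by $(\gamma,\gamma)=2$ for $\gamma \in \Delta$.
We use the standard symbols $\alpha_{j}$, $\vpi_{j}$ ($j \in I$), $\theta$, and $\rho$
for the simple roots, the fundamental weights, the highest root,
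and the half-sum of the positive roots.
A root $\gamma$ has sign $\sgn(\gamma)=\pm 1$, and $|\gamma|:=\sgn(\gamma)\gamma$.
For $w \in W$ and $\gamma \in \Delta$, we have $\ell(s_{\gamma}w)>\ell(w)$
exactly when $\gamma$ and $w^{-1}\gamma$ have the same sign.
The quantum Bruhat graph $\QBG(W)$ has vertex set $W$, and has an edge $w \to s_{\gamma}w$ when
$\ell(s_{\gamma}w)-\ell(w)$ equals $1$ (a Bruhat edge) or
$1-2(\rho,|w^{-1}\gamma|)$ (a quantum edge).

Put $\ha{P}:=P \oplus \BZ\delta$, with projection $\nu \mapsto \ol{\nu}$ onto $P$.
We view $\mu+k\delta \in \ha{P}$ as the affine function $(\mu,\cdot\,)+k$ on $\hR$.
The element $wt_{\xi} \in W_{\af}$ moves points of $\hR$ by $v \mapsto w(v+\xi)$,
and hence acts on $\ha{P}$ by
\begin{equation*}
wt_{\xi}(\mu+k\delta)=w\mu+(k-(\mu,\xi))\delta.
\end{equation*}
For $x \in W_{\af}$ and $\nu \in \ha{P}$, the symbol $x\nu$ always refers to this second action.
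If $\beta=\gamma+k\delta$ with $\gamma \in \Delta$, then
$s_{\beta}:=s_{\gamma}t_{k\gamma}$ is the reflection in the hyperplane $\beta=0$, and
$s_{\beta}\nu=\nu-(\ol{\nu},\gamma)\beta$.
Let $\alpha_{0}:=\delta-\theta$, $I_{\af}:=I \sqcup \{0\}$, and
$s_{i}:=s_{\alpha_{i}}$ for $i \in I_{\af}$.

\subsection{Alcove paths.}
\label{subsec:alcove}

We refer to \cite[Chapter~4]{Hum} for the geometry of alcoves.
By a wall we mean a hyperplane $H_{\gamma,l}:=\{v \mid (v,\gamma)=l\}$
with $\gamma \in \Delta$ and $l \in \BZ$;
the affine reflection of $\hR$ in it is written $\ha{r}_{\gamma,l}$.
Alcoves are the connected components of the complement of the walls,
and $W_{\af}$ permutes them simply transitively.
The fundamental alcove $A_{\circ}$ is the one on which all $\alpha_{i}$, $i \in I_{\af}$, are positive.
An alcove path
\begin{equation} \label{eq:Gamma}
\Gamma: A_{0} \xrightarrow{\gamma_{1}} A_{1} \xrightarrow{\gamma_{2}} \cdots
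\xrightarrow{\gamma_{m}} A_{m}
\end{equation}
is a sequence of alcoves in which $A_{t-1}$ and $A_{t}$ are adjacent across a wall
$L_{t}=H_{\gamma_{t},l_{t}}$, with $\gamma_{t}$ pointing toward $A_{t}$.
It may start at any alcove. It is reduced if it is a shortest path between its ends;
it then crosses just the walls that separate $A_{0}$ from $A_{m}$, once each.

For $\gamma \in \Delta$, let $\ti{\gamma}$ be the unique element of $\gamma+\BZ\delta$
whose values on $A_{\circ}$ lie between $0$ and $1$. Thus
$\ti{\gamma}=\gamma$ for $\gamma \in \Delta^{+}$, and
$\ti{\gamma}=\gamma+\delta$ for $\gamma \in \Delta^{-}$.
If $\gamma=\ol{\alpha}_{i}$ with $i \in I_{\af}$, then $\ti{\gamma}=\alpha_{i}$.

\subsection{Semi-infinite length.}
\label{subsec:length}

Set $\sell(wt_{\xi}):=\ell(w)+2(\rho,\xi)$.
The next lemma is standard (cf.\ \cite{Lus,LNSSS}); we include its proof.

\begin{lem} \label{lem:length}
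Let $x=wt_{\xi} \in W_{\af}$, $\gamma \in \Delta$, and $i \in I_{\af}$.
\begin{enumerate}
\item The integer $\sell(s_{\ti{\gamma}}x)-\sell(x)$ is nonzero and has the sign of $w^{-1}\gamma$.
It equals $1$ if and only if $w^{-1}\gamma \in \Delta^{+}$ and
$w \to s_{\gamma}w$ is an edge of $\QBG(W)$.
\item We have $\sell(s_{i}x)=\sell(x)+\sgn(w^{-1}\ol{\alpha}_{i})$.
\item For some $\zeta \in Q$, there is a sequence $e=y_{0},y_{1},\dots,y_{n}=xt_{\zeta}$
such that $y_{k}=s_{i_{k}}y_{k-1}$, with $i_{k} \in I_{\af}$, and $\sell(y_{k})=-k$ for $1 \le k \le n$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\eta:=w^{-1}\gamma$. The integer in (1) is $\ell(s_{\gamma}w)-\ell(w)$ if $\gamma \in \Delta^{+}$,
and $\ell(s_{\gamma}w)-\ell(w)+2(\rho,\eta)$ if $\gamma \in \Delta^{-}$.
Since $s_{\gamma}w=ws_{\eta}$ and $\ell(s_{\eta}) \le 2(\rho,|\eta|)-1$ \cite[Lemma~4.3]{BFP},
it has the sign of $\eta$. When $\eta \in \Delta^{+}$, an edge $w \to s_{\gamma}w$ must be
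a Bruhat edge in the first case and a quantum edge in the second. This gives (1).

For $v \in x^{-1}A_{\circ}=w^{-1}A_{\circ}-\xi$, we have
$\sell(x)=-\sum_{\beta \in \Delta^{+}} \lfloor (v,\beta) \rfloor$.
The alcoves adjacent to $x^{-1}A_{\circ}$ are the $(s_{i}x)^{-1}A_{\circ}$,
so $\sell(s_{i}x)=\sell(x) \pm 1$, and (2) follows from (1).
For (3), choose $\zeta$ so that $x^{-1}A_{\circ}-\zeta$ lies in the dominant chamber,
and let $(y_{k}^{-1}A_{\circ})_{k}$ be a reduced path from $A_{\circ}$ to this alcove.
Each step is in the direction of a positive root, and so lowers $\sell$ by $1$.
\end{proof}

\section{Main results.}
\label{sec:main}

\subsection{$K$-groups.}
\label{subsec:Kgrp}

Let $\BA$ be the group ring of $W_{\af} \ltimes \ha{P}$.
It has the $\BZ$-basis $xX^{\nu}$ ($x \in W_{\af}$, $\nu \in \ha{P}$),
with $X^{\nu}x=xX^{x^{-1}\nu}$, and the element $q:=X^{\delta}$ is central.
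The $t_{\xi}X^{\nu}$ span a subring $\FH$, the $q$-Heisenberg algebra, in which
$X^{\mu}t_{\xi}=q^{(\mu,\xi)}t_{\xi}X^{\mu}$ for $\mu \in P$.
Note that $\BA=\bigoplus_{w \in W} w\FH$.

We abbreviate $K:=\KQGr$, $[x]:=\OQG{x}$, and $\be^{\mu+k\delta}:=q^{k}\be^{\mu}$.
Our conventions for Schubert varieties and line bundles are those of \cite{KNS,KNOS,LNOS}.
We use the following four facts.
\begin{enumerate}
\item[(K1)] The classes $[x]$, $x \in W_{\af}$, are linearly independent over $\BZ[q^{\pm 1}][P]$.

\item[(K2)] The $\BZ[q^{\pm 1}]$-algebra $\FH$ acts on $K$ from the right,
commuting with the scalars $\be^{\nu}$, and
$[x]\,t_{\xi}X^{\mu}=\OQGL{xt_{\xi}}{-\lng\mu}$ for $\xi \in Q$ and $\mu \in P$.

\item[(K3)] There are $\FH$-linear endomorphisms $T_{i}$ of $K$, $i \in I_{\af}$, such that
for $\nu \in \ha{P}$ and $x \in W_{\af}$,
\begin{equation*}
T_{i}\be^{\nu}=\be^{s_{i}\nu}T_{i}-\frac{\be^{\nu}-\be^{s_{i}\nu}}{1-\be^{-\alpha_{i}}},
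\qquad
T_{i}[x]=
\begin{cases}
[s_{i}x]-[x] & \text{if $\sell(s_{i}x)<\sell(x)$}, \\
0 & \text{otherwise}.
\end{cases}
\end{equation*}

\item[(K4)] For $j \in I$, we have $[s_{j}]=[e]-\be^{\vpi_{j}}[e]X^{-\vpi_{j}}$.
\end{enumerate}
Facts (K1)--(K3) belong to the construction of $K$
(\cite[\S\S5--6]{KNS}, \cite[\S\S2.5--2.6]{Orr}), and are collected in \cite[\S3.1]{KNOS}.
We have composed the action of $\FH$ given there with the automorphism $-\lng$.
The maps $1+T_{i}$ are the Demazure operators.
Fact (K4) expresses that the divisor $\QG(s_{j}) \subset \QG(e)$ is cut out by
one Pl\"ucker coordinate. It is the case $x=e$, $\lambda=-\lng\vpi_{j}$ of
\cite[Theorem~1]{NOS}; see also \cite{Kat}.

By (K2), there is an $\FH$-linear map
\begin{equation*}
\pi:\BA \to K, \qquad \pi(xX^{\mu})=\OQGL{x}{-\lng\mu} \quad (x \in W_{\af},\ \mu \in P).
\end{equation*}

\subsection{Inverse $K$-Chevalley formula for arbitrary weights.}
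\label{subsec:main}

The definitions in this subsection are those of \cite{LNOS};
the statistics $\qwt$ and $\qwt^{\vee}$ of that paper coincide under
our identification of roots with coroots.
Fix $\lambda \in P$, $w \in W$, and a path \eqref{eq:Gamma} from $A_{\circ}$ to $A_{\circ}+\lambda$.
Put $l_{t}':=(\lambda,\gamma_{t})-l_{t}$.

A quantum walk is a sequence $\bw=(w_{0},\dots,w_{m})$ in $W$ with $w_{0}=w$ such that,
for each $t$, either $w_{t}=w_{t-1}$, or $w_{t}=s_{\gamma_{t}}w_{t-1}$ and
$w_{t-1} \to w_{t}$ is an edge of $\QBG(W)$.
Write $\ed(\bw):=w_{m}$ and $\eta_{t}:=w_{t-1}^{-1}\gamma_{t}$.
Let $T(\bw)$ be the set of $t$ with $w_{t} \ne w_{t-1}$, and
$T^{-}(\bw)$ the subset at which the edge is quantum.
Let $S(\bw)$ be the set of $t \notin T(\bw)$ for which $-\eta_{t}$ is a simple root.
Then $\DQW_{\lambda,w}(\Gamma)$ consists of the pairs $(\bw,\bb)$
of a quantum walk and a map $\bb:S(\bw) \to \{0,1\}$.

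Given such a pair, put $\xi_{t}:=|\eta_{t}|$ if $t \in T^{-}(\bw) \cup \bb^{-1}(1)$,
and $\xi_{t}:=0$ otherwise. Set
\begin{equation*}
\qwt_{t}(\bw,\bb):=\xi_{1}+\dots+\xi_{t}, \qquad \qwt(\bw,\bb):=\qwt_{m}(\bw,\bb).
\end{equation*}
Define affine maps by $\ha{r}_{0}:=w^{-1}$, by
$\ha{r}_{t}:=\ha{r}_{t-1}\ha{r}_{\gamma_{t},l_{t}}$ for $t \in T(\bw)$, and by
$\ha{r}_{t}:=\ha{r}_{t-1}$ for the other $t$. Set
$\wt(\bw):=\ha{r}_{m}(\lambda)$ and $\wt_{t}(\bw):=\ha{r}_{t}(\lambda)-\ha{r}_{t-1}(\lambda)$.
The linear part of $\ha{r}_{t-1}$ is $w_{t-1}^{-1}$, and
$\ha{r}_{\gamma_{t},l_{t}}(\lambda)=\lambda-l_{t}'\gamma_{t}$. Hence
\begin{equation} \label{eq:wt}
\wt(\bw)=w^{-1}\lambda+\sum_{t=1}^{m}\wt_{t}(\bw), \qquad
\wt_{t}(\bw)=
\begin{cases}
-l_{t}'\eta_{t} & \text{if $t \in T(\bw)$}, \\
0 & \text{otherwise}.
\end{cases}
\end{equation}
The sign and the degree are
\begin{align*}
(-1)^{(\bw,\bb)} & := \prod_{t \in T(\bw)} (-\sgn(\eta_{t})) \prod_{t \in S(\bw)} (-1)^{\bb(t)}, \\
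\deg(\bw,\bb) & := \frac{1}{2}\bigl(\qwt(\bw,\bb),\qwt(\bw,\bb)\bigr)
 +\sum_{t=1}^{m}\bigl(\wt_{t}(\bw),\qwt_{t}(\bw,\bb)\bigr)-c(\bw,\bb),
\end{align*}
where $c(\bw,\bb):=\sum_{t \in T^{-}(\bw)}\sgn(\gamma_{t})l_{t}'+\sum_{t \in S(\bw)}\bb(t)l_{t}'$.

\begin{thm} \label{thm:main}
Let $G$ be simply-laced, type $E_{8}$ included.
For $\lambda$, $w$, and $\Gamma$ as above, we have in $\KQGr$
\begin{equation} \label{eq:main}
\begin{split}
& \be^{\lambda} \cdot \OQG{w} = \\
& \quad \sum_{(\bw,\bb) \in \DQW_{\lambda,w}(\Gamma)} (-1)^{(\bw,\bb)} q^{\deg(\bw,\bb)}
\OQGL{\ed(\bw) t_{\qwt(\bw,\bb)}}{-\lng \wt(\bw)-\lng \qwt(\bw,\bb)}.
\end{split}
\end{equation}
\end{thm}

\subsection{Wall-crossing operators.}
\label{subsec:op}

An \emph{operator} will mean an endomorphism of the right $\FH$-module $\BA$.
We grade $\BA$ by placing $xX^{\nu}$ in degree $\sell(x)$;
this grading is unrelated to the statistic $\deg(\bw,\bb)$.
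Let $\sX^{\nu}$ be left multiplication by $X^{\nu}$, an operator of degree $0$.
For $\gamma \in \Delta$ and $i \in I_{\af}$, define operators of degrees $1$ and $-1$
by the following rules for $x \in W_{\af}$:
\begin{equation*}
\sU_{\gamma}x:=
\begin{cases}
s_{\ti{\gamma}}x & \text{if $\sell(s_{\ti{\gamma}}x)=\sell(x)+1$}, \\
0 & \text{otherwise},
\end{cases}
\qquad
\partial_{i}x:=
\begin{cases}
s_{i}x & \text{if $\sell(s_{i}x)=\sell(x)-1$}, \\
0 & \text{otherwise}.
\end{cases}
\end{equation*}
Imitating (K3), we also put $\sT_{i}x:=s_{i}x-x$ if $\sell(s_{i}x)<\sell(x)$, and
$\sT_{i}x:=0$ otherwise.
These rules do define operators, because their conditions are unchanged under $x \mapsto xt_{\xi}$.
Clearly $\sU_{\gamma}\sX^{\nu}=\sX^{s_{\ti{\gamma}}\nu}\sU_{\gamma}$ and
$\partial_{i}\sX^{\nu}=\sX^{s_{i}\nu}\partial_{i}$.

On a wall $L$ orthogonal to $\gamma$, the function $\ti{\gamma}$ has
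a constant value $\ti{\gamma}(L) \in \BZ$. We define
\begin{equation} \label{eq:R}
\sB_{\gamma,L}:=\sU_{\gamma}\sX^{\ti{\gamma}(L)\ti{\gamma}}, \qquad
\sR_{\gamma,L}:=(1-\sB_{\gamma,L})(1+\sB_{-\gamma,L}),
\end{equation}
and for a path \eqref{eq:Gamma} we put
\begin{equation*}
\sR(\Gamma):=\sR_{\gamma_{m},L_{m}} \cdots \sR_{\gamma_{1},L_{1}}.
\end{equation*}
Thus $\sR(\Gamma)$ is the identity plus finitely many operators of positive degree.
Since $\sU_{\gamma}^{2}=0$, we have $\sB_{\gamma,L}^{2}=0$, and so $\sR_{-\gamma,L}\sR_{\gamma,L}=1$.
Therefore \emph{reversing $\Gamma$ inverts $\sR(\Gamma)$}.
Also, $\sX^{-\nu}\sU_{\gamma}\sX^{\nu}=\sU_{\gamma}\sX^{(\ol{\nu},\gamma)\ti{\gamma}}$ gives
\begin{equation} \label{eq:trans}
\sB_{\gamma,L}\sX^{\nu}=\sX^{\nu}\sB_{\gamma,L+\ol{\nu}}, \qquad
\sR(\Gamma)\sX^{\nu}=\sX^{\nu}\sR(\Gamma+\ol{\nu}) \qquad (\nu \in \ha{P}).
\end{equation}

\subsection{Outline of the proof of Theorem~\ref{thm:main}.}
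\label{subsec:outline}

The proof consists of four propositions. Only the last one uses (K1), (K3), and (K4).

\begin{prop}[to be proved in Section~\ref{sec:expand}] \label{prop:expand}
The right-hand side of \eqref{eq:main} equals $\pi(\sX^{\lambda}\sR(\Gamma)w)$.
\end{prop}

\begin{prop}[to be proved in Section~\ref{sec:flat}] \label{prop:flat}
The operator $\sR(\Gamma)$ depends only on the first and last alcoves of $\Gamma$.
\end{prop}

We may therefore write $\sR(A',A)$ for the operator of any path from $A$ to $A'$, and set
\begin{equation*}
\sY^{\nu}:=\sX^{\nu}\sR(A_{\circ}+\ol{\nu},A_{\circ}) \qquad (\nu \in \ha{P}).
\end{equation*}

\begin{prop}[to be proved in Section~\ref{sec:Y}] \label{prop:Y}
Let $\nu,\nu' \in \ha{P}$, $x \in W_{\af}$, $i \in I_{\af}$, and $j \in I$.
\begin{enumerate}
\item $\sY^{\nu}\sY^{\nu'}=\sY^{\nu+\nu'}$, and $\sY^{k\delta}=q^{k}$ for $k \in \BZ$.
\item $\sY^{\nu}x=xX^{x^{-1}\nu}+(\text{terms of higher degree})$.
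\item $\sT_{i}\sY^{\nu}=\sY^{s_{i}\nu}\sT_{i}-(\sY^{\nu}-\sY^{s_{i}\nu})/(1-\sY^{-\alpha_{i}})$,
where the division is carried out in $\BZ[\ha{P}]$.
\item $\sY^{\vpi_{j}}e=(e-s_{j})X^{\vpi_{j}}$.
\end{enumerate}
\end{prop}

\begin{prop}[to be proved in Section~\ref{sec:unique}] \label{prop:unique}
Any operators $\sY^{\nu}$, $\nu \in \ha{P}$, with properties {\rm (1)--(4)} satisfy
$\pi(\sY^{\nu}x)=\be^{\nu}[x]$ for all $x \in W_{\af}$.
\end{prop}

Together these give $\be^{\lambda}[w]=\pi(\sY^{\lambda}w)=\pi(\sX^{\lambda}\sR(\Gamma)w)$,
which is Theorem~\ref{thm:main}.

\section{Proof of Proposition~\ref{prop:expand}.}
\label{sec:expand}

For $\xi \in Q$, put $Z^{\xi}:=q^{(\xi,\xi)/2}t_{\xi}X^{\xi} \in \FH$. Then
\begin{equation} \label{eq:Z}
Z^{\xi}Z^{\zeta}=Z^{\xi+\zeta}, \qquad X^{\mu}Z^{\xi}=q^{(\mu,\xi)}Z^{\xi}X^{\mu}.
\end{equation}

We first compute a single step. Let $u \in W$, $L=H_{\gamma,-k}$, and $\eta:=u^{-1}\gamma$.
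By Lemma~\ref{lem:length}\,(1), $\sB_{\gamma,L}u$ vanishes unless
$\eta \in \Delta^{+}$ and $u \to s_{\gamma}u$ is an edge. In that case,
\begin{equation*}
\sB_{\gamma,L}u=
\begin{cases}
s_{\gamma}u\,X^{-k\eta} & \text{if $\gamma \in \Delta^{+}$ (Bruhat edge)}, \\
s_{\gamma}u\,t_{\eta}X^{(1-k)(\eta+\delta)}=s_{\gamma}u\,q^{k}X^{-k\eta}Z^{\eta}
 & \text{if $\gamma \in \Delta^{-}$ (quantum edge)}.
\end{cases}
\end{equation*}
Changing the signs of $\gamma$, $\eta$, and $k$ gives $\sB_{-\gamma,L}u$.
Hence $\sB_{\gamma,L}\sB_{-\gamma,L}u \ne 0$ exactly when $\eta \in \Delta^{-}$ and
$u$, $s_{\gamma}u$ are joined by edges in both directions, that is, when $-\eta$ is simple.
This element is then $uX^{k\eta} \cdot q^{-k}X^{-k\eta}Z^{-\eta}$ if $\gamma \in \Delta^{+}$, and
$uq^{k}X^{k\eta}Z^{-\eta} \cdot X^{-k\eta}$ if $\gamma \in \Delta^{-}$;
both are equal to $uq^{-k}Z^{-\eta}$.
So $\sR_{\gamma,L}u$ is the sum of those of the following terms whose condition holds:
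\begin{equation} \label{eq:step}
\begin{array}{ll}
u & \text{always}, \\[1mm]
-\sgn(\eta)\,s_{\gamma}u\,X^{-k\eta} & \text{if $u \to s_{\gamma}u$ is a Bruhat edge}, \\[1mm]
-\sgn(\eta)\,s_{\gamma}u\,q^{-\sgn(\gamma)k}X^{-k\eta}Z^{|\eta|} \quad
 & \text{if $u \to s_{\gamma}u$ is a quantum edge}, \\[1mm]
-u\,q^{-k}Z^{|\eta|} & \text{if $-\eta$ is a simple root}.
\end{array}
\end{equation}

By \eqref{eq:trans}, $\sX^{\lambda}\sR(\Gamma)w=\sR(\Gamma-\lambda)(wX^{w^{-1}\lambda})$,
and the $t$-th wall of $\Gamma-\lambda$ is $H_{\gamma_{t},-l_{t}'}$.
We apply \eqref{eq:step} successively, with $k=l_{t}'$ at step $t$.
A choice of one term at each step is the same as an element $(\bw,\bb)$ of $\DQW_{\lambda,w}(\Gamma)$;
the last line of \eqref{eq:step} corresponds to $\bb(t)=1$.
By \eqref{eq:wt} and right $\FH$-linearity, this choice contributes
\begin{equation*}
(-1)^{(\bw,\bb)}q^{-c(\bw,\bb)}\,w_{m}\,
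\bigl(X^{\wt_{m}(\bw)}Z^{\xi_{m}}\bigr) \cdots \bigl(X^{\wt_{1}(\bw)}Z^{\xi_{1}}\bigr)X^{w^{-1}\lambda}.
\end{equation*}
By \eqref{eq:Z}, moving $X^{\wt_{t}(\bw)}$ to the right of $Z^{\xi_{t}},\dots,Z^{\xi_{1}}$
produces the factor $q^{(\wt_{t}(\bw),\,\qwt_{t}(\bw,\bb))}$.
The $Z$'s then combine into $Z^{\qwt(\bw,\bb)}$, and the contribution becomes
\begin{equation*}
(-1)^{(\bw,\bb)}q^{\deg(\bw,\bb)}\,\ed(\bw)\,t_{\qwt(\bw,\bb)}X^{\qwt(\bw,\bb)+\wt(\bw)}.
\end{equation*}
Its image under $\pi$ is the term of \eqref{eq:main} indexed by $(\bw,\bb)$. \qed

\section{Proof of Proposition~\ref{prop:flat}.}
\label{sec:flat}

\subsection{A commutation relation.}
\label{subsec:comm}

Fix $i \in I_{\af}$, and write $\alpha:=\ol{\alpha}_{i}$,
so that $s_{\alpha}$ is the linear part of $s_{i}$.

\begin{lem} \label{lem:comm}
For $\gamma \in \Delta$ and a wall $L$ orthogonal to $\gamma$,
\begin{equation*}
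\partial_{i}\sR_{\gamma,L}-\sR_{s_{\alpha}\gamma,\,s_{i}L}\,\partial_{i}=
\begin{cases}
0 & \text{if $\gamma \ne \pm\alpha$}, \\
\mp\sX^{\alpha_{i}(L)\alpha_{i}} & \text{if $\gamma=\pm\alpha$}.
\end{cases}
\end{equation*}
\end{lem}

\begin{proof}
The first case is a form of the familiar diamond property (cf.\ \cite{LNSSS}).
Let $\gamma \ne \pm\alpha$ and $\beta:=s_{\alpha}\gamma$.
No wall orthogonal to $\gamma$ separates $A_{\circ}$ from $s_{i}A_{\circ}$,
so $s_{i}\ti{\gamma}=\ti{\beta}$, and $\ti{\beta}(s_{i}L)=\ti{\gamma}(L)$.
The same applies to $-\gamma$, so it is enough to prove
$\partial_{i}\sU_{\gamma}=\sU_{\beta}\partial_{i}$.
Each side sends $x=wt_{\xi}$ to $0$ or to $y:=s_{i}s_{\ti{\gamma}}x=s_{\ti{\beta}}s_{i}x$,
and both give $0$ unless $\sell(y)=\sell(x)$. If $\sell(y)=\sell(x)$, then each of
\begin{equation*}
\sell(s_{\ti{\gamma}}x)-\sell(x), \qquad \sell(s_{\ti{\beta}}s_{i}x)-\sell(s_{i}x)
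\end{equation*}
is $\pm 1$ by Lemma~\ref{lem:length}\,(2).
We have $\partial_{i}\sU_{\gamma}x=y$ exactly when the first is $1$, and
$\sU_{\beta}\partial_{i}x=y$ exactly when the second is $1$.
By Lemma~\ref{lem:length}\,(1), both have the sign of $w^{-1}\gamma=(s_{\alpha}w)^{-1}\beta$.

For the second case, put $k:=\alpha_{i}(L)$, $\sE:=\sX^{k\alpha_{i}}$,
$\sB_{\pm}:=\sB_{\pm\alpha,L}$, and $\sB_{\pm}':=\sB_{\pm\alpha,s_{i}L}$.
Let $\sP_{\pm}$ be the coordinate projection onto the span of
the $wt_{\xi}X^{\nu}$ with $w^{-1}\alpha \in \Delta^{\pm}$.
These projections commute with $\sE$, and $\sP_{+}+\sP_{-}=1$.
By Lemma~\ref{lem:length}, we have $\sU_{\alpha}=s_{i}\sP_{+}$, $\partial_{i}=s_{i}\sP_{-}$, and
$\sU_{-\alpha}=\sP_{+}\sU_{-\alpha}\sP_{-}$, where $s_{i}$ acts by left multiplication.
Since $\sB_{+}=\sU_{\alpha}\sE$ and $\sB_{+}'=\sU_{\alpha}\sE^{-1}$, it follows that
\begin{equation*}
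\partial_{i}\sB_{+}=\sP_{+}\sE, \qquad \sB_{+}'\partial_{i}=\sP_{-}\sE, \qquad
\partial_{i}\sB_{-}=\sB_{-}'\partial_{i}=0.
\end{equation*}
Substituting into \eqref{eq:R}, we obtain
\begin{align}
\partial_{i}\sR_{\alpha,L} & =\partial_{i}-\sP_{+}\sE-\sE\sB_{-}, &
\sR_{-\alpha,s_{i}L}\,\partial_{i} & =\partial_{i}+\sP_{-}\sE-\sB_{-}'\sE, \nonumber \\
\partial_{i}\sR_{-\alpha,L} & =\partial_{i}+\sP_{+}\sE, &
\sR_{\alpha,s_{i}L}\,\partial_{i} & =\partial_{i}-\sP_{-}\sE. \label{eq:four}
\end{align}
Here $\sB_{-}'\sE=\sE\sB_{-}$ by \eqref{eq:trans}, because $s_{i}L+k\alpha=L$.
The differences in the two rows are therefore $-\sE$ and $\sE$.
\end{proof}

Now take a path \eqref{eq:Gamma}. Let $J$ be the set of $t$ such that
$\gamma_{t}=\epsilon_{t}\alpha$ with $\epsilon_{t}=\pm 1$, and put $k_{t}:=\alpha_{i}(L_{t})$ for $t \in J$.
The reflection in $L_{t}$ is $A \mapsto s_{i}A+k_{t}\alpha$, and it takes $A_{t}$ to $A_{t-1}$. Hence
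\begin{equation*}
\Gamma^{(t)}:=(A_{0},\dots,A_{t-1},\,s_{i}A_{t+1}+k_{t}\alpha,\dots,s_{i}A_{m}+k_{t}\alpha)
\end{equation*}
is an alcove path from $A_{0}$ to $s_{i}A_{m}+k_{t}\alpha$.
Move $\partial_{i}$ through $\sR(\Gamma)$ one factor at a time by Lemma~\ref{lem:comm},
and in each extra term move $\sX^{k_{t}\alpha_{i}}$ to the left by \eqref{eq:trans}. The result is
\begin{equation} \label{eq:fold}
\partial_{i}\sR(\Gamma)=\sR(s_{i}\Gamma)\partial_{i}
-\sum_{t \in J}\epsilon_{t}\sX^{k_{t}\alpha_{i}}\sR(\Gamma^{(t)}).
\end{equation}

\subsection{Squares and hexagons.}
\label{subsec:rank2}

The alcoves around a face of codimension two form a square or a hexagon.
The walls through this face are orthogonal to positive roots $\beta,\gamma$ with $(\beta,\gamma)=0$,
or to positive roots $\beta,\beta+\gamma,\gamma$ with $(\beta,\gamma)=-1$.
Starting from the alcove on the negative side of all these walls,
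there are two ways $\Gamma$, $\Gamma'$ around the face to the opposite alcove.
Their root sequences are $(\beta,\gamma)$ and $(\gamma,\beta)$, or
$(\beta,\beta+\gamma,\gamma)$ and $(\gamma,\beta+\gamma,\beta)$.

\begin{lem} \label{lem:rank2}
For these two paths, $\sR(\Gamma)e=\sR(\Gamma')e$.
\end{lem}

\begin{proof}
We omit the walls from the notation.
In each use of \eqref{eq:step} below, both the root of the step and the root $\eta$ are positive,
so only the first two lines of \eqref{eq:step} occur.
In particular, the operator of a positive non-simple root fixes $e$.
This settles the case in which neither $\beta$ nor $\gamma$ is simple.

Suppose that just one of them, say $\beta$, is simple.
Since $s_{\gamma}\beta \in \Delta^{+}$, the elements $s_{\gamma}s_{\beta}$ and $s_{\beta}s_{\gamma}$
have length $\ell(s_{\gamma})+1>2$; for a hexagon, the second of these is $s_{\beta+\gamma}s_{\beta}$.
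So every factor other than $\sR_{\beta}$ fixes both $e$ and $s_{\beta}$.
As $\sR_{\beta}e \in e+s_{\beta}\FH$, both sides equal $\sR_{\beta}e$.

Suppose that both are simple. By \eqref{eq:trans}, we may translate by a weight
so that the walls pass through $0$.
Then $\sR(\Gamma)e$ is $(e-s_{\gamma})(e-s_{\beta})$ for a square, and
$(e-s_{\gamma})(e-s_{\beta}+s_{\beta}s_{\gamma})$ for a hexagon.
Either way it equals $\sum_{u \in \langle s_{\beta},s_{\gamma} \rangle}(-1)^{\ell(u)}u$,
which is symmetric in $\beta$ and $\gamma$.
\end{proof}

\subsection{Closed paths.}
\label{subsec:closed}

We must show that $\sR(\Omega)=1$ for every closed alcove path $\Omega$.
Assume the contrary, and let $d \ge 1$ be the least degree in which
$\sR(\Omega)-1$ has a nonzero component for some closed path, with any base alcove.
For every closed $\Omega$, we can then write
\begin{equation*}
\sR(\Omega)=1+\sC(\Omega)+(\text{operators of degree $>d$}),
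\end{equation*}
with $\sC(\Omega)$ of degree $d$. We will reach a contradiction by showing that all $\sC(\Omega)$ vanish.

The operator $\sC(\Omega)$ is additive under concatenation and changes sign under reversal.
It is unaffected by inserting a step followed by its reverse,
or by conjugating $\Omega$ by an alcove path.
By the Coxeter presentation of $W_{\af}$ \cite[\S4.6]{Hum}, every closed path is,
up to steps followed by their reverses, a concatenation of conjugates of squares and hexagons.
Lemma~\ref{lem:rank2} therefore gives
\begin{equation} \label{eq:Ce}
\sC(\Omega)e=0 \quad \text{for all closed $\Omega$}.
\end{equation}

Next, if two paths have the same ends, then their operators differ by a factor $\sR(\Omega)$
with $\Omega$ closed, and so agree in degree $d-1$.
Apply \eqref{eq:fold} to a closed path $\Omega$, and group the terms of the sum by the wall $L_{t}$.
Within a group, the paths $\Omega^{(t)}$ have the same ends, and the signs $\epsilon_{t}$ add up to $0$,
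because $\Omega$ crosses the wall equally often in the two directions.
Thus the sum vanishes in degree $d-1$, and this component of \eqref{eq:fold} reads
\begin{equation*}
\partial_{i}\sC(\Omega)=\sC(s_{i}\Omega)\partial_{i} \qquad (i \in I_{\af}).
\end{equation*}
So the common kernel of all the $\sC(\Omega)$ is an $\FH$-submodule of $\BA$
stable under every $\partial_{i}$.
It contains $e$ by \eqref{eq:Ce}, and hence is all of $\BA$ by Lemma~\ref{lem:length}\,(3).
This contradicts the choice of $d$. \qed

\section{Proof of Proposition~\ref{prop:Y}.}
\label{sec:Y}

By \eqref{eq:trans},
\begin{equation*}
\sY^{\nu}\sY^{\nu'}=\sX^{\nu+\nu'}\,
\sR(A_{\circ}+\ol{\nu}+\ol{\nu'},A_{\circ}+\ol{\nu'})\,\sR(A_{\circ}+\ol{\nu'},A_{\circ})
=\sY^{\nu+\nu'}.
\end{equation*}
The rest of (1), and (2), are immediate from the definition of $\sY^{\nu}$.

For (3), we keep the notation of \S\ref{subsec:comm}.
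Since $\sT_{i}=\partial_{i}-\sP_{-}$, the last formula in \eqref{eq:four}, with $k=0$, says that
$\sT_{i}=\sR(A_{\circ},s_{i}A_{\circ})\partial_{i}$.
Also, for $\kappa \in \ha{P}$ and any alcove $A$, \eqref{eq:trans} gives
\begin{equation} \label{eq:close}
\sR(A_{\circ},s_{i}A_{\circ})\,\sX^{\kappa}\,\sR(s_{i}A_{\circ}+\ol{\kappa},A)
=\sX^{\kappa}\sR(A_{\circ}+\ol{\kappa},A)=\sY^{\kappa}\sR(A_{\circ},A).
\end{equation}
Let $\Gamma$ be a reduced path from $A_{\circ}$ to $A_{\circ}+\ol{\nu}$.
Then $s_{i}\Gamma$ runs from $s_{i}A_{\circ}$ to $s_{i}A_{\circ}+\ol{s_{i}\nu}$, and
$\Gamma^{(t)}$ runs from $A_{\circ}$ to $s_{i}A_{\circ}+\ol{s_{i}\nu}+k_{t}\alpha$.
By \eqref{eq:fold} and \eqref{eq:close},
\begin{equation*}
\sT_{i}\sY^{\nu}=\sR(A_{\circ},s_{i}A_{\circ})\,\sX^{s_{i}\nu}\,\partial_{i}\sR(\Gamma)
=\sY^{s_{i}\nu}\sT_{i}-\sum_{t \in J}\epsilon_{t}\sY^{s_{i}\nu+k_{t}\alpha_{i}}.
\end{equation*}
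Put $n:=(\ol{\nu},\alpha)$, so that $\nu=s_{i}\nu+n\alpha_{i}$ and
$n<\alpha_{i}<n+1$ on $A_{\circ}+\ol{\nu}$.
If $n \ge 0$, the $k_{t}$ are $1,\dots,n$, and all $\epsilon_{t}$ are $1$.
If $n<0$, the $k_{t}$ are $0,-1,\dots,n+1$, and all $\epsilon_{t}$ are $-1$.
In both cases the sum is the geometric sum $(\sY^{\nu}-\sY^{s_{i}\nu})/(1-\sY^{-\alpha_{i}})$.
This proves (3).

For (4), the walls separating $A_{\circ}$ from $A_{\circ}+\vpi_{j}$ are
the $H_{\gamma,l}$ with $\gamma \in \Delta^{+}$ and $1 \le l \le (\vpi_{j},\gamma)$.
The only one with $\gamma$ simple is $H_{\alpha_{j},1}$.
It contains a facet of $A_{\circ}+\vpi_{j}$, so some reduced path crosses it last.
By \eqref{eq:step}, the earlier steps fix $e$, and the last step sends $e$ to $e-s_{j}X^{\alpha_{j}}$.
Hence $\sY^{\vpi_{j}}e=X^{\vpi_{j}}(e-s_{j}X^{\alpha_{j}})=(e-s_{j})X^{\vpi_{j}}$. \qed

\section{Proof of Proposition~\ref{prop:unique}.}
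\label{sec:unique}

By (K1), the classes $\be^{\nu}[x]$, for $\nu \in \ha{P}$ and $x \in W_{\af}$,
form a $\BZ$-basis of a subgroup $K' \subset K$. Define an additive map
\begin{equation*}
\psi:K' \to \BA, \qquad \psi(\be^{\nu}[x]):=\sY^{\nu}x.
\end{equation*}
By (2), the lowest terms of the $\sY^{\nu}x$ are distinct basis elements of $\BA$, so $\psi$ is injective.
By (K2) and (K3), $K'$ is stable under the $\be^{\nu}$, the $T_{i}$, and
right multiplication by the $t_{\xi}$.
By (1) and (3), $\psi$ intertwines these maps with the $\sY^{\nu}$, the $\sT_{i}$, and
right multiplication by the $t_{\xi}$, respectively.
In particular, $\psi$ is $\BZ[q^{\pm 1}]$-linear.

We claim that for all $f \in K'$ and all dominant $\mu \in P$,
\begin{equation} \label{eq:twist}
fX^{-\mu} \in K' \quad \text{and} \quad \psi(fX^{-\mu})=\psi(f)X^{-\mu}.
\end{equation}
By iteration, it suffices to treat $\mu=\vpi_{j}$.
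For $f=[e]$, facts (K4) and (4) give
\begin{equation*}
[e]X^{-\vpi_{j}}=\be^{-\vpi_{j}}([e]-[s_{j}]), \qquad
\sY^{-\vpi_{j}}(e-s_{j})=X^{-\vpi_{j}},
\end{equation*}
so \eqref{eq:twist} holds.
On both $K$ and $\BA$, right multiplication by $X^{-\vpi_{j}}$ commutes with
the three families of maps above, up to the same power of $q$ in the case of $t_{\xi}$.
Hence the $f$ satisfying \eqref{eq:twist} form a subgroup of $K'$ stable under these maps.
In the notation of Lemma~\ref{lem:length}\,(3), we have
\begin{equation*}
[x]=(1+T_{i_{n}}) \cdots (1+T_{i_{1}})[e]\,t_{-\zeta},
\end{equation*}
so this subgroup is $K'$. The claim follows.

Now put $a:=\sY^{\nu}x$. Choose $\mu$ dominant and so large that $aX^{-\mu}$ is
a $\BZ[q^{\pm 1}]$-linear combination of elements $yX^{-\mu'}$ with $y \in W_{\af}$ and $\mu'$ dominant.
Applying \eqref{eq:twist} to each $[y]$, and then to $\be^{\nu}[x]$,
we find that $\pi(aX^{-\mu}) \in K'$ and
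\begin{equation*}
\psi\bigl(\pi(aX^{-\mu})\bigr)=aX^{-\mu}=\psi\bigl(\be^{\nu}[x]X^{-\mu}\bigr).
\end{equation*}
Since $\psi$ is injective, $\pi(a)X^{-\mu}=\be^{\nu}[x]X^{-\mu}$.
Multiplying by $X^{\mu}$ gives $\pi(a)=\be^{\nu}[x]$.
This proves Proposition~\ref{prop:unique}, and with it Theorem~\ref{thm:main}. \qed

\appendix

\section{An example.}
\label{sec:example}

Let $G=SL_{2}(\BC)$, with $W=\{e,s\}$, positive root $\alpha$, and fundamental weight $\vpi$.
The reduced path from $A_{\circ}$ to $A_{\circ}+\vpi$ has a single step, with $l_{1}'=0$.
By \eqref{eq:step},
\begin{equation*}
\sY^{\vpi}e=(e-s)X^{\vpi}, \qquad
\sY^{\vpi}s=(s+Z^{\alpha}-sZ^{\alpha})X^{-\vpi}=sX^{-\vpi}+q(e-s)t_{\alpha}X^{\vpi}.
\end{equation*}
The three terms of $\sY^{\vpi}s$ come from the stationary step with $\bb(1)=0$,
the quantum edge $s \to e$, and the stationary step with $\bb(1)=1$. Applying $\pi$, we get
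\begin{equation*}
\be^{\vpi} \cdot \OQG{s}=\OQGL{s}{-\vpi}+q\OQGL{t_{\alpha}}{\vpi}-q\OQGL{st_{\alpha}}{\vpi},
\end{equation*}
in agreement with the computation by exact sequences in \cite[\S2.7]{Orr}.

For $i=0$ and $\nu=\vpi$, Proposition~\ref{prop:Y}\,(3) is equivalent to
$\sY^{\vpi}\sT_{0}\sY^{\vpi}=q(1+\sT_{0})$.
Here $\sT_{0}e=st_{-\alpha}-e$ and $\sT_{0}s=0$, so the left-hand side sends $e$ to
\begin{equation*}
\sY^{\vpi}(st_{-\alpha}-e)X^{\vpi}=sX^{-\vpi}t_{-\alpha}X^{\vpi}=q\,st_{-\alpha},
\end{equation*}
as does the right-hand side.

\end{document}
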